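\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cla}{Claim}

\title{An elementary bound on the VC-dimension\\ of $k$-vertex $d$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Kupavskii's theorem that polytopes in $\R^d$ with at most $k$ vertices have VC-dimension at most $8d^2k\log_2k$. It needs only Carath\'eodory's theorem, calculus and linear algebra.
\end{abstract}

A family $\mathcal F$ of subsets of $\R^d$ {\it shatters} a finite set $A\subset\R^d$ if every subset of $A$ has the form $A\cap P$ with $P\in\mathcal F$. Following Vapnik and Chervonenkis \cite{VC}, one measures the complexity of $\mathcal F$ by the supremum of the sizes of the sets it shatters, called its {\it VC-dimension}.

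Half-spaces have VC-dimension $d+1$ by Radon's theorem (see \cite{Mat}). A theorem of Blumer, Ehrenfeucht, Haussler and Warmuth \cite{BEHW} on $k$-fold intersections then gives the bound $O(dk\log k)$ for polytopes with at most $k$ facets. Csik\'os, Mustafa and Kupavskii \cite{CMK} proved that this is the right order when $d\ge4$.

A polytope with $k$ vertices, however, may have a number of facets that is exponential in $d$. The question of Long and Warmuth \cite{LW}, whether the VC-dimension is nevertheless polynomially bounded, was settled by Kupavskii.

\begin{thm}[Kupavskii \cite{Kup}]\label{main}
Let $d\ge1$ and $k\ge2$.\footnote{The case $k=1$ has to be excluded, since single points have VC-dimension $1$.} A subset of $\R^d$ that is shattered by polytopes with at most $k$ vertices has at most $8d^2k\log_2k$ points.
\end{thm}

The proof in \cite{Kup} describes membership in a polytope by the orientations of simplices. It then invokes the bound on the number of sign patterns of real polynomials that comes from the work of Oleinik and Petrovskii \cite{OP}, Milnor \cite{Mi}, Thom \cite{Th} and Warren \cite{Wa}. This bound is the deep part of the argument: its usual proofs combine B\'ezout's theorem with a reduction to nonsingular varieties and nondegenerate critical points.

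In this note we do without it. We ask whether a point is {\it close} to the polytope, rather than inside it. A shattered set of size $t$ then yields $2^t$ disjoint open sets in the space of polytopes, and one explicit polynomial vanishes on all their boundaries. Such open sets can be counted by counting monomials. Nothing is assumed about general position, so lower-dimensional polytopes, the range $k\le d$ and small values of $d$ and $k$ need no separate treatment.

Several ideas below are borrowed. Taking the vertices as variables and using Carath\'eodory's theorem to limit the number of polynomials follows \cite{Kup}; see \cite{GJ} for the general scheme. Goodman and Pollack \cite{GP} used a product of determinants to count polytopes. Counting regions by critical points is classical, and the perturbation by high even powers in Claim~\ref{count} is adapted from algorithmic real algebraic geometry (see \cite[Chapter 12]{BPR} and the survey \cite{Ba}). The final dimension count is in the spirit of \cite{RBG}. What we add is the reduction through distances and the determinant in Claim~\ref{wall}, which let these ideas apply directly, with no sign patterns in between.

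\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be a shattered set of size $t\ge1$, and put $m:=dk$. We view a point $z=(z_1,\ldots,z_m)\in\R^m$ as a list $(x^1,\ldots,x^k)$ of points of $\R^d$, not necessarily distinct, and write $P(z):=\mathrm{conv}(x^1,\ldots,x^k)$. For $a\in A$, let $\rho_a(z)$ be the Euclidean distance from $a$ to $P(z)$. This function is continuous, since moving every $x^i$ by at most $\eta$ changes it by at most $\eta$.

For each $S\subset A$, choose $z^S$ with $A\cap P(z^S)=S$. Fix $\delta>0$ smaller than each of the finitely many nonzero numbers $\rho_a(z^S)$, and put
$$U_S:=\big\{z\in\R^m:\ \rho_a(z)<\delta\text{ for all }a\in S,\ \ \rho_a(z)>\delta\text{ for all }a\in A\setminus S\big\}.$$
These $2^t$ sets are open and pairwise disjoint, and they are nonempty because $z^S\in U_S$. Let $D:=4dtk^d$.

\begin{cla}\label{wall}
There is a nonzero polynomial $F\ge0$ on $\R^m$, of degree at most $D$, that vanishes on the boundary of every $U_S$.
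\end{cla}

With $I$ ranging over the nonempty subsets of $\{1,\ldots,k\}$ of size at most $d$, take
$$F(z):=\prod_{a\in A}\ \prod_{I}\ \Big(\det\big[\langle x^i-a,\,x^j-a\rangle-\delta^2\big]_{i,j\in I}\Big)^2.$$
Each $I$ is the image of a map $\{1,\ldots,d\}\to\{1,\ldots,k\}$, so there are at most $tk^d$ factors, each of degree at most $4d$. No factor is the zero polynomial: as $|I|\le d$, we can make the vectors $x^i-a$, $i\in I$, pairwise orthogonal and so long that the matrix is strictly diagonally dominant.

Let $z$ lie on the boundary of $U_S$. By continuity, $\rho_a(z)=\delta$ for some $a\in A$. Place the origin of $\R^d$ at $a$, and let $p$ be the point of $P(z)$ nearest to it, so that $|p|=\delta$. The hyperplane $H:=\{x:\langle x,p\rangle=\delta^2\}$ supports $P(z)$ at $p$. Hence $p$ lies in the convex hull of those $x^i$ that belong to $H$. Since $\dim H=d-1$, Carath\'eodory's theorem (see \cite{Mat}) says that at most $d$ of them suffice. That is, $p=\sum_{j\in I}\lambda_jx^j$, where $1\le|I|\le d$, $\sum_{j\in I}\lambda_j=1$, and $x^j\in H$ for $j\in I$. For every $i\in I$ we obtain
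$$\sum_{j\in I}\big(\langle x^i,x^j\rangle-\delta^2\big)\lambda_j=\langle x^i,p\rangle-\delta^2=0.$$
So the matrix belonging to $a$ and $I$ is singular, and $F(z)=0$. This proves Claim~\ref{wall}.

\begin{cla}\label{count}
We have $2^t\le(D+1)^m$.
\end{cla}

A nonzero polynomial cannot vanish on a nonempty open set, so $F$ is positive somewhere in each $U_S$. For a small enough $\varepsilon>0$, the same holds for
$$G(z):=F(z)-\varepsilon\big(z_1^{D+2}+\ldots+z_m^{D+2}\big).$$
Since $D+2$ is even and exceeds $\deg F$, we have $G(z)\to-\infty$ as $|z|\to\infty$. Thus $G$ attains a positive maximum on the closure of $U_S$. On the boundary we have $G\le0$ by Claim~\ref{wall}, so the maximum is attained in the open set $U_S$. Choosing one maximum point in each $U_S$, we get a set $Z$ of $2^t$ critical points of $G$. In other words,
\begin{equation}\label{crit}
z_j^{D+1}=\frac1{\varepsilon(D+2)}\,\frac{\partial F}{\partial z_j}(z)\qquad\text{for all }z\in Z\text{ and }j=1,\ldots,m.
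\end{equation}

The right-hand side of \eqref{crit} has degree less than $D$. Therefore, a monomial in which some exponent exceeds $D$ agrees on $Z$ with a polynomial of smaller total degree. By induction on the degree, every polynomial agrees on $Z$ with a linear combination of the $(D+1)^m$ monomials whose exponents are all at most $D$. But every real function on $Z$ is the restriction of a polynomial, since for each $v\in Z$ the polynomial $\prod_{w\in Z\setminus\{v\}}|z-w|^2$ is nonzero at $v$ and zero on the rest of $Z$. So these $(D+1)^m$ monomials span a space of dimension $|Z|=2^t$. This proves Claim~\ref{count}.

\medskip
Finally, put $u:=t/(dk)$. Using Claim~\ref{count}, and then $2d\le k^d$ and $d+1\le2d$, we get
$$2^u\le D+1=4d^2k^{d+1}u+1\le(u+1)\,k^{4d}.$$
Suppose that $u>8d\log_2k$. Then $k^{4d}<2^{u/2}$, and also $u+1<2^{u/2}$ because $u>8$. This contradicts the last display. Hence $t=dku\le8d^2k\log_2k$.
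\end{proof}

The two claims remain valid if we keep only those $S$ that are cut out by a polytope. They then show that polytopes with at most $k$ vertices cut out at most $(4dtk^d+1)^{dk}$ subsets of any $t$-point set in $\R^d$, shattered or not.

In the other direction, a construction sketched in \cite{Kup} gives shattered sets of size at least $dk/3$ when $k\ge2d\ge4$. Our argument does not narrow the gap of order $d\log k$ between the two bounds. This factor enters the proof as the logarithm of the number $k^d$ that bounds the choices of $I$, and we do not know whether it is necessary.

\begin{thebibliography}{99}

\bibitem{Ba} S. Basu, {\it Algorithms in real algebraic geometry: a survey}, arXiv:1409.1534.

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, {\it Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler, M.K. Warmuth, {\it Learnability and the Vapnik--Chervonenkis dimension}, J. ACM 36 (1989), 929--965.

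\bibitem{CMK} M. Csik\'os, N.H. Mustafa, A. Kupavskii, {\it Tight lower bounds on the VC-dimension of geometric set systems}, J. Mach. Learn. Res. 20 (2019), N81, 1--8.

\bibitem{GJ} P.W. Goldberg, M.R. Jerrum, {\it Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers}, Machine Learning 18 (1995), 131--148.

\bibitem{GP} J.E. Goodman, R. Pollack, {\it Upper bounds for configurations and polytopes in $\R^d$}, Discrete Comput. Geom. 1 (1986), 219--227.

\bibitem{Kup} A. Kupavskii, {\it The VC-dimension of $k$-vertex $d$-polytopes}, arXiv:2004.04841 (2020).

\bibitem{LW} P.M. Long, M.K. Warmuth, {\it Composite geometric concepts and polynomial predictability}, COLT (1990), 273--287.

\bibitem{Mat} J. Matou\v sek, {\it Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Mi} J. Milnor, {\it On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

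\bibitem{OP} O.A. Oleinik, I.G. Petrovskii, {\it On the topology of real algebraic surfaces} (in Russian), Izv. Akad. Nauk SSSR 13 (1949), 389--402.

\bibitem{RBG} L. R\'onyai, L. Babai, M.K. Ganapathy, {\it On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. 14 (2001), 717--735.

\bibitem{Th} R. Thom, {\it Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 255--265.

\bibitem{VC} V.N. Vapnik, A.Ya. Chervonenkis, {\it On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\bibitem{Wa} H.E. Warren, {\it Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968), 167--178.

\end{thebibliography}
\end{document}
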